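\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Critical problems for the fractional Laplacian]{A short proof of multiplicity for a critical problem with the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
$$
(-\Delta)^{\alpha/2}u=\lambda u^q+u^{\frac{N+\alpha}{N-\alpha}}\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
$$
for the spectral fractional Laplacian in a smooth bounded domain. For $0<q<1$ we give a short proof of the theorem of Barrios, Colorado, de Pablo and S\'anchez: there are two solutions if $0<\lambda<\Lambda$, at least one if $\lambda=\Lambda$, and none if $\lambda>\Lambda$. Their restriction $\alpha\ge1$ is removed. The main point is that the minimal solution is strictly stable, by Jensen's inequality. We use no extension problem, regularity theory or concentration-compactness. The same argument covers $q\ge1$, where we also correct the range of exponents stated for $q>1$.
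\end{abstract}

\maketitle

\section{Introduction}

The equation $-\Delta u=\lambda u^q+u^{\frac{N+2}{N-2}}$, with zero boundary data, is the model for the effect of a lower order term on a critical problem. Brezis and Nirenberg \cite{BN} found positive solutions for $q\ge1$. For $q<1$, Ambrosetti, Brezis and Cerami \cite{ABC} found two of them for every $\lambda$ below an extremal value.

For spectral powers of the Laplacian, Tan \cite{Tan} treated the square root with $q=1$, and the subcritical concave-convex problem was studied in \cite{BrCPS}. Barrios, Colorado, de Pablo and S\'anchez \cite{BCPS} then considered, for $0<\alpha<\min\{N,2\}$, the problem
$$
(P_\lambda)\quad\left\{\begin{array}{ll}
(-\Delta)^{\alpha/2}u=f_\lambda(u):=\lambda u^q+u^p,\quad u>0&\quad\mbox{in }\Omega,\\
u=0&\quad\mbox{on }\partial\Omega,
\end{array}\right.
\qquad p=\frac{N+\alpha}{N-\alpha},
$$
where $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain, $\lambda>0$ and $0<q<p$. Our purpose is to give a simpler proof of their main theorem, Theorem~\ref{th1} below. We assume only that $0<\alpha<N$, and denote by $\lambda_1$ the first eigenvalue of $(-\Delta)^{\alpha/2}$.

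\begin{Theorem}\label{th1}
Let $0<q<1$. There is $\Lambda\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item For $\lambda>\Lambda$, problem $(P_\lambda)$ has no solution.
\item For $0<\lambda\le\Lambda$ it has a minimal solution $u_\lambda$, which increases strictly with $\lambda$.
\item In particular, it has a solution for $\lambda=\Lambda$.
\item For $0<\lambda<\Lambda$ it has a second solution, larger than $u_\lambda$.
\end{enumerate}
\end{Theorem}

The other two existence theorems of \cite{BCPS} come out of the same argument, the last one with a corrected hypothesis.

\begin{Theorem}\label{th2}
Let $q=1$ and $N\ge2\alpha$. Then $(P_\lambda)$ has a solution if $0<\lambda<\lambda_1$, and none if $\lambda\ge\lambda_1$.
\end{Theorem}

\begin{Theorem}\label{th3}
Let $1<q<p$ and $N>\alpha\frac{q+3}{q+1}$. Then $(P_\lambda)$ has a solution for every $\lambda>0$.
\end{Theorem}

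In \cite{BCPS}, Theorem~\ref{th1}-(4) is obtained for $\alpha\ge1$. The proof there uses regularity up to the boundary to separate solutions, and a $\mathcal{C}^1$ versus $H^{\alpha/2}$ theorem to produce a local minimum. It then works with the Caffarelli--Silvestre extension, for which it needs a concentration-compactness theorem and gradient estimates for the extended extremals. This scheme was adapted to the integral fractional Laplacian in \cite{BCSS} and to mixed boundary data in \cite{Or}. An argument of Alama \cite{Al}, used in \cite{ADV} for a subcritical nonlocal problem, gives the local minimum without regularity, through minimization on an order interval and truncations. In both approaches the minimum might be degenerate, so the limiting form of the Mountain Pass Theorem is also needed.

We show instead that $u_\lambda$ is \emph{strictly} stable, which gives the mountain pass geometry at once. For convex nonlinearities this is the classical route of Crandall and Rabinowitz \cite{CR}. Our $f_\lambda$ is not convex, and \cite[Lemma 3.5]{ABC} gives only semistability. However, $\log f_\lambda(t)$ is a convex function of $\log t$. Consequently $u_\lambda\log(u_\mu/u_\lambda)$, for $\mu>\lambda$, is a strict supersolution of the linearized equation. Convexity in logarithmic variables is familiar for positive matrices, see Kingman \cite{Ki}, but we have not seen it applied to this problem.

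The remaining ideas are known. The translation by $u_\lambda$ is from \cite{ABC}, and the compactness argument is that of \cite{BN}. As test functions we use projected extremals, as in \cite{Rey,DLS}, rather than truncated ones. One estimate of the Green function then serves for all $N$ and $\alpha$. Apart from textbook facts, Theorems~\ref{th1}--\ref{th3} rely on two quoted results: Lieb's sharp inequality and the Mountain Pass Theorem.

Theorem~\ref{th3} is stated in \cite{BCPS} under the weaker hypothesis $N>\alpha(1+1/q)$. The two hypotheses differ only if $N<2\alpha$, and ours is the one that appears in \cite{BCSS} for the integral operator. Proposition~\ref{nonex} shows that the conclusion is false for all the additional exponents.

\textsc{Organization of the paper.} Section~\ref{s2} introduces the Green operator and the tools we need. Theorem~\ref{th1} is proved in Section~\ref{s3}, and Theorems~\ref{th2} and~\ref{th3} in Section~\ref{s4}. Section~\ref{s5}, which is not used in these proofs, contains the nonexistence result.

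\section{Preliminaries and functional setting}\label{s2}

Let $(\varphi_j,\rho_j)$ be the Dirichlet eigenfunctions and eigenvalues of $-\Delta$ in $\Omega$, with $\{\varphi_j\}$ orthonormal in $L^2(\Omega)$ and $\varphi_1>0$. The operator $(-\Delta)^{\alpha/2}$ multiplies $\varphi_j$ by $\lambda_j=\rho_j^{\alpha/2}$. We work in the Hilbert space
$$
H=H_0^{\alpha/2}(\Omega)=\Big\{v=\sum a_j\varphi_j\ :\ \|v\|^2=\sum a_j^2\rho_j^{\alpha/2}<\infty\Big\},
$$
with scalar product $\langle\cdot,\cdot\rangle$. It is compactly embedded in $L^2(\Omega)$. We write $|\cdot|_r$ for the $L^r$ norm, and $m=\frac{p+1}{p}$ for the exponent conjugate to $p+1=\frac{2N}{N-\alpha}$. Integrals are over $\Omega$ unless stated otherwise, and inequalities between functions hold almost everywhere.

Let $E_\Omega(t,x,y)$ be the Dirichlet heat kernel of $\Omega$, and $E(t,x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. By the eigenfunction expansion, $G=(-\Delta)^{-\alpha/2}$ is the integral operator with the symmetric kernel
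$$
G(x,y)=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\frac\alpha2-1}E_\Omega(t,x,y)\,dt .
$$
The same formula with $E(t,x-y)$ gives the Riesz kernel $R(x-y)=c_{N,\alpha}|x-y|^{\alpha-N}$.

\begin{Lemma}\label{green}
We have $0<G(x,y)\le R(x-y)$ in $\Omega\times\Omega$. For each closed ball $B\subset\Omega$ there is $C$ such that $G(x,y)\ge R(x-y)-C$ in $B\times B$.
\end{Lemma}

\begin{proof}
The first claim follows from $0<E_\Omega\le E$. For $y\in B$, the difference $E-E_\Omega$ solves the heat equation in $\Omega$ with zero initial data. Its lateral data $E(t,x-y)$, $x\in\partial\Omega$, are bounded uniformly in $t$ and $y$. By the maximum principle, $E-E_\Omega\le C\min\{1,t^{-N/2}\}$. This is integrable against $t^{\frac\alpha2-1}$, because $0<\alpha<N$.
\end{proof}

Lieb \cite{Li} proved that the Hardy--Littlewood--Sobolev inequality
$$
S\int_{\mathbb{R}^N}h\,(R*h)\le|h|_m^2,\qquad h\in L^m(\mathbb{R}^N),
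$$
with its best constant $S>0$, is an equality for $h=U^p$, where
$$
U(x)=a(1+|x|^2)^{-\beta},\qquad\beta=\frac{N-\alpha}2 .
$$
We choose $a>0$ so that the Euler--Lagrange equation reads $R*U^p=U$. The equality then becomes
$$
K:=\int_{\mathbb{R}^N}U^{p+1}=S^{N/\alpha}.
$$
Since $0<G\le R$, we have $\|Gh\|^2=\int h\,Gh\le S^{-1}|h|_m^2$ for $h\in L^2(\Omega)$. By density and duality, $G$ maps $L^m(\Omega)$ continuously into $H$, and
\begin{equation}\label{sob}
\langle Gh,v\rangle=\int hv,\qquad S|v|_{p+1}^2\le\|v\|^2\qquad\mbox{for }h\in L^m(\Omega),\ v\in H .
\end{equation}

As in \cite{BCPS}, a \emph{solution} of $(P_\lambda)$ is a positive $u\in H$ such that $\langle u,v\rangle=\int f_\lambda(u)v$ for all $v\in H$. By \eqref{sob}, this is the same as
$$
0<u\in L^{p+1}(\Omega),\qquad u=Gf_\lambda(u).
$$
Taking $v=\varphi_1$, we see that every solution satisfies
\begin{equation}\label{test}
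\int\big(f_\lambda(u)-\lambda_1u\big)\varphi_1=0 .
\end{equation}

The next lemma is Picone's inequality, obtained here from the Schur test.

\begin{Lemma}\label{picone}
Let $V,w:\Omega\to(0,\infty)$ be measurable, with $G(Vw)\le w$. Then $\int Vv^2\le\|v\|^2$ for every $v\in H$.
\end{Lemma}

\begin{proof}
Put $k=Vw$ and let $h$ be bounded. From $2h(x)h(y)\le h(x)^2\frac{k(y)}{k(x)}+h(y)^2\frac{k(x)}{k(y)}$ and the symmetry of $G$ we get
$$
\|Gh\|^2=\int h\,Gh\le\int h^2\,\frac{Gk}{k}\le\int\frac{h^2}{V}.
$$
Choose $h=Vv\,\mathbf{1}_{\{V|v|\le n\}}$, and set $A_n=\int hv=\int h^2/V<\infty$. Then $A_n=\langle Gh,v\rangle\le A_n^{1/2}\|v\|$, so $A_n\le\|v\|^2$. Let $n\to\infty$.
\end{proof}

We use the Mountain Pass Theorem of Ambrosetti and Rabinowitz in the form \cite[Theorem 2.2]{BN}. Let $J\in\mathcal{C}^1(H)$ satisfy $J(0)=0$, $\inf_{\|v\|=\varrho}J(v)>0$ and $J(e)<0$, for some $\varrho>0$ and $\|e\|>\varrho$. Then there is a sequence with
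\begin{equation}\label{ps}
J(v_n)\to c,\qquad J'(v_n)\to0,
\end{equation}
where $0<c\le\max_{0\le t\le1}J(te)$.

Finally, a bounded sequence in $H$ has a subsequence converging weakly and a.e., and a bounded sequence in $L^r$, $1<r<\infty$, that converges a.e.\ also converges weakly. We use both facts without comment.

\section{Sublinear case: $0<q<1$}\label{s3}

We begin with the minimal solutions. Call $W$ a \emph{supersolution} of $(P_\lambda)$ if $0<W\in L^{p+1}(\Omega)$ and $W\ge Gf_\lambda(W)$.

\begin{Lemma}\label{minimal}
If $(P_\lambda)$ has a supersolution, then it has a solution $u_\lambda$ lying below every supersolution. Moreover, $u_\lambda\ge\delta\varphi_1$ for some $\delta>0$.
\end{Lemma}

\begin{proof}
Since $q<1$, we can fix $\delta>0$ so that $f_\lambda(t)>\lambda_1t$ for $0<t\le\delta|\varphi_1|_\infty$. Given a supersolution $W$, let $w=\min\{W,\delta\varphi_1\}$. Then
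$$
\lambda_1Gw<Gf_\lambda(W)\le W,\qquad \lambda_1Gw\le\delta\varphi_1,
$$
so $\lambda_1Gw\le w$. Both sides have the same integral against $\varphi_1$, hence $w=\lambda_1Gw<W$. This means that $\delta\varphi_1<W$.

Now set $u_0=\delta\varphi_1$ and $u_{n+1}=Gf_\lambda(u_n)$. We have $u_1\ge\lambda_1Gu_0=u_0$, and by induction $u_n\le u_{n+1}\le W$. By monotone convergence the limit is a solution, and it does not depend on $W$.
\end{proof}

\begin{Lemma}\label{Lambda}
The number $\Lambda=\sup\{\lambda>0:(P_\lambda)\mbox{ has a solution}\}$ is positive and finite. The minimal solution $u_\lambda$ exists for $0<\lambda<\Lambda$. If $\lambda<\mu$ and $u_\mu$ exists, then $u_\lambda<u_\mu$.
\end{Lemma}

\begin{proof}
The function $G1$ is bounded, by Lemma~\ref{green}. Fix $t>0$ with $(t|G1|_\infty)^p<t$. For small $\lambda$ we have $f_\lambda(tG1)\le t$, so $tG1$ is a supersolution and $\Lambda>0$. For large $\lambda$ we have $f_\lambda(t)>\lambda_1t$ for all $t>0$, and \eqref{test} gives $\Lambda<\infty$. If $\lambda<\mu$, every solution of $(P_\mu)$ is a supersolution of $(P_\lambda)$. Hence $u_\lambda$ exists, $u_\lambda\le u_\mu$, and $u_\lambda=Gf_\lambda(u_\lambda)<Gf_\mu(u_\mu)=u_\mu$.
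\end{proof}

We come to the main step.

\begin{Proposition}\label{stable}
For each $0<\lambda<\Lambda$ there is $\theta<1$ such that
\begin{equation}\label{stab}
\int f_\lambda'(u_\lambda)\,v^2\le\theta\|v\|^2\qquad\mbox{for all }v\in H .
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\mu\in(\lambda,\Lambda)$, write $u=u_\lambda$ and $f=f_\lambda$, and define the positive functions
$$
w=u\log\frac{u_\mu}{u},\qquad k=f(u)\log\frac{f_\mu(u_\mu)}{f(u)} .
$$
Since $u=Gf(u)$, the measure $dP_x(y)=G(x,y)f(u(y))\,dy/u(x)$ is a probability for a.e.\ $x$. Jensen's inequality gives
$$
\log\frac{u_\mu(x)}{u(x)}=\log\int\frac{f_\mu(u_\mu)}{f(u)}\,dP_x\ge\int\log\frac{f_\mu(u_\mu)}{f(u)}\,dP_x,
$$
that is, $w\ge Gk$. On the other hand, the function $\tau\mapsto\log f(e^\tau)=\log(\lambda e^{q\tau}+e^{p\tau})$ is convex, so it lies above its tangent at $\tau=\log u$. Hence
$$
k>f(u)\log\frac{f(u_\mu)}{f(u)}\ge uf'(u)\log\frac{u_\mu}{u}=f'(u)\,w .
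$$
Lemma~\ref{picone}, with $V=k/w>f'(u)$, now shows that
$$
Q(v):=\|v\|^2-\int f'(u)v^2>0\qquad\mbox{for all }v\ne0 .
$$

It remains to make this uniform. The quadratic form $Q$ is bounded and nonnegative, hence weakly lower semicontinuous. If \eqref{stab} fails for every $\theta<1$, there are $v_n$ with $\|v_n\|=1$ and $Q(v_n)\to0$. We may assume that $v_n\to v$ weakly and a.e. Then $Q(v)\le0$, so $v=0$. Thus $v_n^2\rightharpoonup0$ in $L^{\frac{p+1}2}$, and $\int u^{p-1}v_n^2\to0$ because $u^{p-1}\in L^{\frac{p+1}{p-1}}$. Since $G(\lambda u^q)\le u$, Lemma~\ref{picone} also gives $\int\lambda u^{q-1}v_n^2\le1$. Therefore $Q(v_n)\ge1-q-o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}-(1),(2),(3)]
After Lemmas~\ref{minimal} and~\ref{Lambda}, we only have to find a solution for $\lambda=\Lambda$. For $\lambda<\Lambda$, take $v=u_\lambda$ in \eqref{stab} and use $\|u_\lambda\|^2=\int f_\lambda(u_\lambda)u_\lambda$. This gives
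$$
(p-1)\int u_\lambda^{p+1}\le\lambda(1-q)\int u_\lambda^{q+1}.
$$
By H\"older's inequality, $u_\lambda$ is bounded in $L^{p+1}$. As $\lambda\nearrow\Lambda$ it increases to some $u^*\in L^{p+1}$, and $u^*=Gf_\Lambda(u^*)$ by monotone convergence.
\end{proof}

Now fix $0<\lambda<\Lambda$ and write $u=u_\lambda$. We look for a second solution $u+v$, with $v>0$. Define
\begin{equation}\label{g}
g(x,t)=f_\lambda(u(x)+t_+)-f_\lambda(u(x)),
\end{equation}
and
$$
\Phi(x,t)=\int_0^tg(x,s)\,ds,\qquad J(v)=\frac12\|v\|^2-\int\Phi(x,v).
$$
Then $g$ is a Carath\'eodory function vanishing for $t\le0$. Besides this, we use only the following three properties.

\begin{Lemma}\label{props}
The function $g$ satisfies:
\begin{enumerate}
\item[(g1)] For each $\eta>0$ there is $h_\eta\in L^m(\Omega)$ such that $t^p\le g(x,t)\le(1+\eta)t^p+h_\eta(x)$ for $t\ge0$.
\item[(g2)] There are $\theta'<1$ and $C$ such that $\int\Phi(x,v)\le\frac{\theta'}2\|v\|^2+C\|v\|^{p+1}$ for $v\in H$.
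\item[(g3)] There are a closed ball $B\subset\Omega$ and $b,r>0$ such that $g(x,t)\ge t^p+bt^r$ for $x\in B$ and $t\ge1$. Here either $r>p-2$, or $r=1$ and $p=3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $t\ge0$. We have
$$
t^p\le(u+t)^p-u^p\le g\le f_\lambda(u+t)\le(1+\eta)t^p+C_\eta(1+u^p),
$$
which is (g1). Next, $(u+t)^q-u^q\le qu^{q-1}t$ by concavity, and
$$
(u+t)^p-u^p\le pt(u+t)^{p-1}\le(1+\eta)pu^{p-1}t+C_\eta t^p .
$$
So $g\le(1+\eta)f_\lambda'(u)t+C_\eta t^p$. By \eqref{stab} and \eqref{sob}, (g2) holds with $\theta'=(1+\eta)\theta$ and $\eta$ small. Finally, on any closed ball $B\subset\Omega$ we have $u\ge\delta\varphi_1\ge d$ for some $d\in(0,1)$. For $t\ge1$, convexity gives
$$
g\ge(d+t)^p-d^p\ge t^p+pd\,t^{p-1}-d^p\ge t^p+(p-1)d\,t^{p-1}.
$$
This is (g3) with $r=p-1$.
\end{proof}

By (g1) and \eqref{sob}, $J$ is of class $\mathcal{C}^1$, and its critical points are the solutions of $v=Gg(\cdot,v)$. The next two lemmas concern the level
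$$
c^*=\frac{\alpha}{2N}K=K\max_{t\ge0}\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big).
$$

\begin{Lemma}\label{compact}
If a sequence satisfies \eqref{ps} with $0<c<c^*$, then $J$ has a nonzero critical point.
\end{Lemma}

\begin{proof}
Choose $\eta$ with $\sigma=\frac{p+1}{1+\eta}>2$. By (g1), $\sigma\Phi(x,t)\le tg(x,t)+\sigma h_\eta|t|$. Hence
$$
\Big(\frac\sigma2-1\Big)\|v_n\|^2-C\|v_n\|\le\sigma J(v_n)-J'(v_n)v_n\le C(1+\|v_n\|),
$$
and $\{v_n\}$ is bounded. Along a subsequence, $v_n\to v$ weakly and a.e., and $\|v_n\|^2\to\ell$. Then $g(\cdot,v_n)\rightharpoonup g(\cdot,v)$ in $L^m$, so $v$ is a critical point.

Suppose that $v=0$. Then $|v_n|\rightharpoonup0$ in $L^{p+1}$, so $\int h_\eta|v_n|\to0$ for every $\eta>0$. Since $\eta$ is arbitrary, (g1) gives
$$
\int g(x,v_n)v_n=\int(v_n)_+^{p+1}+o(1),\qquad\int\Phi(x,v_n)=\frac1{p+1}\int(v_n)_+^{p+1}+o(1).
$$
From \eqref{ps} we obtain $\int(v_n)_+^{p+1}\to\ell$ and $c=\frac\alpha{2N}\ell$. In particular $\ell>0$. By \eqref{sob}, $S\ell^{\frac2{p+1}}\le\ell$, that is, $\ell\ge K$. This contradicts $c<c^*$.
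\end{proof}

\begin{Lemma}\label{level}
There is $e\in H$ with $J(e)<0$ and $\max_{0\le t\le1}J(te)<c^*$.
\end{Lemma}

\begin{proof}
Take the origin at the center of the ball $B$ in (g3). For small $\varepsilon>0$ let
$$
U_\varepsilon(x)=\varepsilon^{-\beta}U(x/\varepsilon),\qquad z=G(U_\varepsilon^p\mathbf{1}_B)\in H .
$$
By scaling, $R*U_\varepsilon^p=U_\varepsilon$, $\int_{\mathbb{R}^N}U_\varepsilon^{p+1}=K$ and $\int_{\mathbb{R}^N}U_\varepsilon^p=C\varepsilon^\beta$. Also $U_\varepsilon^p(y)\le C\varepsilon^{p\beta}|y|^{-N-\alpha}$. So Lemma~\ref{green} gives, in $B$,
\begin{equation}\label{proj}
0\le U_\varepsilon-z\le R*(U_\varepsilon^p\mathbf{1}_{\mathbb{R}^N\setminus B})+C\int_BU_\varepsilon^p\le C\varepsilon^\beta .
\end{equation}
It follows that $\|z\|^2=\int_BU_\varepsilon^pz\le K$. By convexity, and since $\int_{\mathbb{R}^N\setminus B}U_\varepsilon^{p+1}\le C\varepsilon^N$, it also follows that
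$$
\int z^{p+1}\ge\int_BU_\varepsilon^{p+1}-(p+1)\int_BU_\varepsilon^p(U_\varepsilon-z)\ge K-C\varepsilon^{2\beta}.
$$
By (g1) and (g3), $\Phi(x,t)-\frac{t^{p+1}}{p+1}$ is nonnegative for $t\ge0$, and is at least $b't^{r+1}$ for $x\in B$ and $t\ge2$, with some $b'>0$. Therefore, for $t\ge0$,
\begin{equation}\label{ray}
J(tz)\le K\frac{t^2}2-(K-C\varepsilon^{2\beta})\frac{t^{p+1}}{p+1}-b'\int_{B\cap\{tz\ge2\}}(tz)^{r+1}.
\end{equation}
Thus we can fix $0<t_0<t_1$, independent of small $\varepsilon$, so that $J(tz)<c^*$ for $0\le t\le t_0$ and $J(t_1z)<0$.

For $|x|<\varepsilon^{2/3}$ we have $U_\varepsilon\ge a2^{-\beta}\varepsilon^{-\beta/3}$. By \eqref{proj}, $z\ge U_\varepsilon/2\ge2/t_0$ there if $\varepsilon$ is small. Moreover, since $N=\beta(p+1)$,
$$
\int_{|x|<\varepsilon^{2/3}}U_\varepsilon^{r+1}=\varepsilon^{2\beta}\omega(\varepsilon),\qquad\omega(\varepsilon):=\varepsilon^{\beta(p-2-r)}\int_{|y|<\varepsilon^{-1/3}}U^{r+1}.
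$$
Now $\omega(\varepsilon)\to\infty$ as $\varepsilon\to0$. This is clear if $r>p-2$. If $r=1$ and $p=3$, it holds because $U^2$ decays like $|y|^{-N}$. For $t_0\le t\le t_1$ and $\varepsilon$ small, \eqref{ray} gives
$$
J(tz)\le c^*+\varepsilon^{2\beta}\big(C-b'(t_0/2)^{r+1}\omega(\varepsilon)\big)<c^* .
$$
Take $e=t_1z$.
\end{proof}

\begin{Proposition}\label{exist}
Let $g$ be any Carath\'eodory function that vanishes for $t\le0$ and satisfies {\rm(g1)--(g3)}. Then $v=Gg(\cdot,v)$ has a positive solution $v\in H$.
\end{Proposition}

\begin{proof}
The last two lemmas used only these hypotheses. By (g2), there is $\varrho>0$ such that $J(v)\ge\frac{1-\theta'}4\|v\|^2$ for $\|v\|\le\varrho$. In particular, the point $e$ of Lemma~\ref{level} has $\|e\|>\varrho$. The Mountain Pass Theorem gives \eqref{ps} with $0<c<c^*$, and Lemma~\ref{compact} gives $v=Gg(\cdot,v)\ne0$. Since $g\ge0$ and the kernel of $G$ is positive, $v>0$.
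\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}-(4)]
Apply Proposition~\ref{exist} to the function \eqref{g}. Then $u+v=Gf_\lambda(u)+Gg(\cdot,v)=Gf_\lambda(u+v)$, so $u+v>u_\lambda$ is a second solution.
\end{proof}

\section{Linear and superlinear cases}\label{s4}

Here we apply Proposition~\ref{exist} to $g(x,t)=f_\lambda(t_+)$. Since $q<p$, condition (g1) holds with constant $h_\eta$. The inequality in (g3) holds with $r=q$.

\subsection{Linear case}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $\lambda\ge\lambda_1$ there is no solution, by \eqref{test}. For $\lambda<\lambda_1$, (g2) holds with $\theta'=\lambda/\lambda_1$. The hypothesis $N\ge2\alpha$ means $p\le3$, so $r=1$ is admissible in (g3).
\end{proof}

\subsection{Superlinear case}

\begin{proof}[Proof of Theorem~\ref{th3}]
Since $1<q<p$, we have $f_\lambda(t)\le\frac{\lambda_1}2t+Ct^p$, which gives (g2). The hypothesis $N>\alpha\frac{q+3}{q+1}$ means $q>p-2$, so $r=q$ is admissible in (g3).
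\end{proof}

\section{A nonexistence result}\label{s5}

The exponents allowed in \cite[Theorem 1.3]{BCPS} but not in Theorem~\ref{th3} are
\begin{equation}\label{gap}
\frac{p-1}2<q\le p-2 .
\end{equation}
An example is $N=2$, $\alpha=3/2$, $q=4$. Note that \eqref{gap} forces $q>1$ and $\alpha>N/2$. We exclude these exponents by adapting the argument of \cite[Theorem 2.4]{BN}. For other Pohozaev identities for this operator, see \cite{BrCPS,BBGT}.

\begin{Proposition}\label{nonex}
Let $\alpha<2$, assume \eqref{gap}, and let the outer normal $\nu$ satisfy $x\cdot\nu>0$ on $\partial\Omega$. Then $(P_\lambda)$ has no bounded solution for small $\lambda>0$.
\end{Proposition}

For $\alpha<2$ every solution of $(P_\lambda)$ is bounded \cite[Proposition 5.1]{BCPS}, so there is in fact no solution at all.

\begin{proof}
Let $u$ be a bounded solution with $\lambda\le1$. Put $h=f_\lambda(u)$, $M=\int h$ and $s=\alpha/2$. For $\tau\ge0$, let $w_\tau\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $\tau w_\tau-\Delta w_\tau=h$. With $d\pi=\kappa\tau^{-s}d\tau$ and a suitable $\kappa>0$, for all $\rho>0$ we have
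$$
\int_0^\infty\frac{d\pi}{\tau+\rho}=\rho^{-s},\qquad\int_0^\infty\frac{\tau\,d\pi}{(\tau+\rho)^2}=(1-s)\rho^{-s}.
$$
Expanding in eigenfunctions, we get
\begin{equation}\label{sub}
u=\int_0^\infty w_\tau\,d\pi,\qquad\int_0^\infty\tau|w_\tau|_2^2\,d\pi=(1-s)\int hu .
\end{equation}
The first integral converges in $H_0^1(\Omega)$. Indeed, $h\in L^2$ gives $u\in H_0^\gamma(\Omega)$ with $\gamma=\min\{\alpha,1\}$. This space is preserved by Lipschitz maps that vanish at $0$, so $h\in H_0^\gamma(\Omega)$. Hence $|\nabla w_\tau|_2=O((1+\tau)^{-(1+\gamma)/2})$, which is $\pi$-integrable because $\alpha+\gamma>1$.

Multiplying the equation for $w_\tau$ by $x\cdot\nabla w_\tau$ gives the classical identity
$$
\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w_\tau|^2=-\int h\,x\cdot\nabla w_\tau-\frac{N-2}2\int hw_\tau-\tau|w_\tau|_2^2 .
$$
Integrate it against $d\pi$, using \eqref{sub} and $-\int h\,x\cdot\nabla u=N\int\big(\frac{\lambda u^{q+1}}{q+1}+\frac{u^{p+1}}{p+1}\big)$. The critical terms cancel, and
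$$
\frac12\int_0^\infty\!\!\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w_\tau|^2\,d\pi=\lambda\Big(\frac N{q+1}-\frac{N-\alpha}2\Big)\int u^{q+1}.
$$
From now on, constants do not depend on $u$ or $\lambda$. We have $\int w_\tau\le\int w_0\le CM$. So, for $\tau$ below a fixed $\tau_0>0$,
$$
-\int_{\partial\Omega}\partial_\nu w_\tau=M-\tau\int w_\tau\ge\frac M2 .
$$
By the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{flux}
M^2\le C\lambda\int u^{q+1}.
\end{equation}
Since $\int u^p\le M$ and $q+1<p$, H\"older's inequality and \eqref{flux} give $M\le C$.

Finally, $u\le R*h$, and the weak type estimate for Riesz potentials \cite[Chapter V, Theorem 1]{St} gives $|\{u>t\}|\le C(M/t)^{\frac{p+1}2}$. As $\frac{p+1}2<q+1<p$, splitting the integral at height $T=1/M$ yields
$$
\int u^{q+1}\le CM^{\frac{p+1}2}T^{q+1-\frac{p+1}2}+MT^{q+1-p}\le CM^{p-q}\le CM^2 .
$$
The last step uses $p-q\ge2$ and $M\le C$. Together with \eqref{flux}, this gives $\lambda\ge1/C$.
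\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} B. Abdellaoui, A. Dieb, E. Valdinoci, \emph{A nonlocal concave-convex problem with nonlocal mixed boundary data}, arXiv:1611.09902.

\bibitem{Al} S. Alama, \emph{Semilinear elliptic equations with sublinear indefinite nonlinearities}, Adv. Differential Equations 4 (1999), 813--842.

\bibitem{ABC} A. Ambrosetti, H. Brezis, G. Cerami, \emph{Combined effects of concave and convex nonlinearities in some elliptic problems}, J. Funct. Anal. 122 (1994), 519--543.

\bibitem{BCPS} B. Barrios, E. Colorado, A. de Pablo, U. S\'anchez, \emph{On some critical problems for the fractional Laplacian operator}, J. Differential Equations 252 (2012), 6133--6162. Statement numbers refer to arXiv:1106.6081.

\bibitem{BCSS} B. Barrios, E. Colorado, R. Servadei, F. Soria, \emph{A critical fractional equation with concave-convex power nonlinearities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 875--900.

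\bibitem{BBGT} I. Barrios-Cubas, M. Bonforte, M. d. M. Gonz\'alez, C. Torres-Latorre, \emph{The Pohozaev identity for the spectral fractional Laplacian}, arXiv:2601.16185.

\bibitem{BrCPS} C. Br\"andle, E. Colorado, A. de Pablo, U. S\'anchez, \emph{A concave-convex elliptic problem involving the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 39--71.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.

\bibitem{DLS} J. D\'avila, L. L\'opez R\'{\i}os, Y. Sire, \emph{Bubbling solutions for nonlocal elliptic problems}, arXiv:1410.5461.

\bibitem{Ki} J. F. C. Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. Oxford (2) 12 (1961), 283--284.

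\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{Or} A. Ortega, \emph{Concave-convex critical problems for the spectral fractional Laplacian with mixed boundary conditions}, arXiv:2201.13154.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tan} J. Tan, \emph{The Brezis--Nirenberg type problem involving the square root of the Laplacian}, Calc. Var. Partial Differential Equations 42 (2011), 21--41.

\end{thebibliography}

\end{document}
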